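\documentclass[aps,pre,preprint]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{Counting avoided intersections of nodal lines in individual eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the avoided crossings of nodal lines of real Laplace eigenfunctions in two dimensions. Monastra, Smilansky and Gnutzmann assigned to each of them an avoidance range $z<2\sqrt2$, computed the mean counting function of $z$ for random waves, and found numerically that it describes a chaotic billiard. We prove that every eigenfunction of large wave number $k$ in a domain $\Omega$ has at most $C(8-z^2)^{-3}k^2|\Omega|$ avoided crossings of range at most $z$, where $C$ is an absolute constant. More generally, it has at most $CK^3k^2|\Omega|$ critical points whose Hessian has condition number at most $K$. This holds in the stadium and Sinai billiards and on every smooth closed surface, although on surfaces the total number of critical points admits no bound in terms of $k$. We then prove that the local form of Berry's conjecture implies the random wave counting function for each $0<z<2\sqrt2$. Finally, we give explicit eigenfunctions of the equilateral triangle for which this counting function holds unconditionally.
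\end{abstract}
\maketitle

\section{Introduction}

Berry's conjecture \cite{Berry} states that chaotic wave functions resemble random superpositions of plane waves. Nodal patterns provide sensitive tests of it \cite{BGS,BS,JS}. One such test is due to Monastra, Smilansky and Gnutzmann \cite{MSG}. They attached an \emph{avoidance range} $z\in[0,2\sqrt2)$ to each saddle point, as a measure of how closely two nodal lines approach each other there. For the number $\tilde{\mathcal I}(z)$ of saddles in $\Omega$ with range at most $z$, they found the random wave average
\begin{equation}\label{msg}
\langle\tilde{\mathcal I}(z)\rangle=\frac{k^2|\Omega|}{4\pi}\,
\frac{3z^2(16-z^2)^2}{(512-64z^2+3z^4)^{3/2}},\qquad 0<z<2\sqrt2 .
\end{equation}
Their numerical data agreed with this law for a Sinai billiard, and disagreed with it for a state of the equilateral triangle.

The mathematical literature says much less about an individual eigenfunction. The number of true nodal crossings is $O(k^2)$ \cite{DF,Dong}, and sharp bounds for crossings of high order were obtained recently \cite{XYZ}. Oscillations whose size exceeds a fixed multiple of the $L^2$ norm can also be counted \cite{PS,PPS,BPP}. Neither type of result applies to avoided crossings, which lie off the nodal set and may have arbitrarily small amplitude. There are lower bounds for the total number of critical points \cite{GY,XYZ}, but no general upper bound can exist. On a smooth torus, eigenfunctions can have infinitely many isolated critical points \cite{BLS}, or a finite number that grows at any prescribed rate \cite{XYZ}.

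The same difficulty separates (\ref{msg}) from Berry's conjecture. In its precise form \cite{Ing,ABL}, the conjecture describes the wave function near \emph{most} points. It therefore yields lower bounds for counting problems, as it does for nodal domains in \cite{Ing}. It does not say how many saddles the exceptional regions contain.

The present work supplies the missing upper bound. We extend the $O(k^2)$ estimate from $z=0$ to every $z<2\sqrt2$, with no assumption on the dynamics. We also show that the exceptional regions contribute nothing to leading order, so that (\ref{msg}) follows from Berry's conjecture. To our knowledge both results are new.

Section \ref{sec:def} gives the definitions and states the results. The upper bound is proved in section \ref{sec:bound}. Section \ref{sec:dist} derives the avoidance distribution and ends with the equilateral triangle.

\section{Avoided crossings and their counting function}\label{sec:def}

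Let $\Omega$ be a compact connected domain in a smooth oriented surface with metric $g$. Its boundary is either empty or of class $C^{1,1}$. Let $\Psi\not\equiv0$ be a real solution of $\Delta\Psi+k^2\Psi=0$ with Dirichlet or Neumann boundary conditions. At a critical point with $\Psi\ne0$, the eigenvalues of the Hessian are $-\frac12k^2\Psi\,(1\pm\rho)$, where in normal coordinates
\begin{equation}
\rho=\frac{\sqrt{(\Psi_{xx}-\Psi_{yy})^2+4\Psi_{xy}^2}}{k^2|\Psi|}.
\end{equation}
The point is a saddle if $\rho>1$, an extremum if $\rho<1$, and degenerate if $\rho=1$. The condition number of the Hessian and the avoidance range of \cite{MSG} are
\begin{equation}\label{Kz}
K=\frac{1+\rho}{|1-\rho|},\qquad z=\frac4{\sqrt{1+\rho}} .
\end{equation}
At a saddle they are related by $K=8/(8-z^2)$. A point where $q\ge2$ nodal lines meet is a \emph{crossing}. It is assigned $z=0$, $K=1$ and multiplicity $q-1$.

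\begin{theorem}\label{th1}
There is an absolute constant $C$ such that, for $k\ge k_0(\Omega)$ and all $K\geq1$, every eigenfunction has at most $CK^3k^2|\Omega|$ critical points with condition number at most $K$. In particular,
\begin{equation}
\tilde{\mathcal I}(z)\le C'(8-z^2)^{-3}\,k^2|\Omega|,\qquad 0\le z<2\sqrt2,
\end{equation}
with $C'$ absolute.
\end{theorem}

Let $\Phi$ be the random wave, that is, the centred Gaussian field on $\mathbb R^2$ with covariance $J_0(|y-y'|)$. Consider eigenfunctions $\Psi_j$ with $k_j\to\infty$. Choose $x\in\Omega$ and an orthonormal frame at $x$ uniformly at random. Berry's conjecture, in the form of \cite{ABL,Ing}, is the assertion
\begin{quote}
(B) The random functions $y\mapsto\Psi_j(\exp_x(y/k_j))$ converge in law to $\Phi$, in the topology of uniform convergence on compact sets.
\end{quote}
Put
\begin{equation}\label{G}
G(t)=\frac{3t^2}{4\pi(1+2t^2)^{3/2}} .
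\end{equation}
The right side of (\ref{msg}) equals $k^2|\Omega|\,G(16/z^2-1)$.

\begin{theorem}\label{th2}
Assume (B), and let $S\subset\Omega$ be a set whose boundary has zero area. For each $0<z<2\sqrt2$, the number of saddles of $\Psi_j$ in $S$ with avoidance range at most $z$ is
\[
k_j^2|S|\,G(16/z^2-1)+o(k_j^2).
\]
For each $0<t<1$, the number of extrema in $S$ with $\rho\le t$ is $k_j^2|S|\,G(t)+o(k_j^2)$. The number of crossings is $o(k_j^2)$.
\end{theorem}

We add four remarks.

\noindent{\it i}. The theorems cover the stadium and the Sinai billiard (a flat torus with discs removed). They also cover billiards which unfold to such domains by reflection, for instance the quarter stadium and the equilateral triangle. Other corners are not treated. For a non-orientable surface one passes to the double cover.

\noindent{\it ii}. The order $k^2$ in Theorem \ref{th1} is attained, by Corollary \ref{cor} below. Some restriction on the critical points is necessary, by \cite{BLS}. We do not claim that the power $K^3$ is optimal.

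\noindent{\it iii}. We do not control the total number $N_S$ of saddles, because of those with $z$ arbitrarily close to $2\sqrt2$. Under (B), Theorem \ref{th2} gives $\liminf N_S/(k^2|\Omega|)\ge G(1)=1/(4\pi\sqrt3)$. It also shows that the normalized distribution $\tilde{\mathcal I}(z)/N_S$ tends to the random wave one if and only if $N_S/(k^2|\Omega|)\to G(1)$. The two numerical observations of \cite{MSG}, on the distribution and on $N_S$, are thus equivalent under (B).

\noindent{\it iv}. Theorem \ref{th1} is unconditional. Theorem \ref{th2} is an implication, and we do not prove (B) for any chaotic billiard.

\section{The number of avoided crossings}\label{sec:bound}

We write the number of critical points as the integral of a local density. We then bound this density, on the scale of a wavelength, by a positive measure whose total mass is fixed by Stokes' theorem. The letters $c$ and $C$ denote positive constants which do not depend on $\Psi$, $k$, $\Omega$ or the parameter $\epsilon$ introduced below.

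\subsection{Removing the boundary}

Let $M$ be the closed Riemann surface obtained by gluing $\Omega$ to its mirror image. If there is no boundary, let $M=\Omega$. Extend $g$ by reflection, and extend $\Psi$ oddly or evenly according to the boundary condition. Write $g=Vg_0$, where $g_0$ is a smooth conformal metric on $M$.

The function $V$ is positive, continuous, smooth off $\partial\Omega$, and belongs to $W^{1,4}(M)$. Indeed, near a boundary point $V$ is a smooth positive multiple of $|\psi'|^2$, where $\psi$ maps the unit disc conformally onto a $C^{1,1}$ domain. By the Kellogg--Warschawski theorem \cite{Pom}, $\psi'$ is continuous and nonzero on the closed disc. Hence $\arg\psi'$ has Lipschitz boundary values, and $|\nabla\log|\psi'||=|\nabla\arg\psi'|$ grows at most logarithmically at the boundary. As $V$ is continuous, we can choose $g_0$ so that $\frac12\le V\le2$.

We now measure lengths in the metric $k^2g_0$. Call the resulting surface $M_k$ and its area element $dS$. Then
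\begin{equation}
\Delta\Psi+V\Psi=0\quad\hbox{on }M_k,\qquad\Psi\in W^{3,4}\subset C^2 .
\end{equation}
The ratio of the Hessian eigenvalues at a critical point is conformally invariant, so $\rho$ is unchanged. For $k\ge k_0(\Omega)$, every point is the centre of a chart $|\zeta|<10$ in which the metric is $e^{2f}|d\zeta|^2$ with $\|f\|_{C^2}\le\frac1{10}$. Also $\int|\nabla V|^4dS=O(k^{-2})$, so that for $k\geq k_0(\Omega)$
\begin{equation}\label{area}
\int_{M_k}(1+|\nabla V|^4)\,dS\le Ck^2|\Omega| .
\end{equation}

Let $D=\nabla_1-i\nabla_2$ and $\bar D=\nabla_1+i\nabla_2$ be covariant derivatives in an oriented orthonormal frame. Then $D\Psi$ and $D^2\Psi$ are sections of the canonical line bundle and of its square. In a chart we regard them as complex functions, and $\nabla$ differs from $d$ by a bounded connection form. Since the curvature is bounded,
\begin{equation}\label{dbar}
\bar DD\Psi=-V\Psi,\qquad \bar DD^2\Psi=-D(V\Psi)+O(|D\Psi|).
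\end{equation}
Off the nodal set define
\begin{equation}
w=\frac{D\Psi}{\Psi},\qquad h=\frac{D^2\Psi}{\Psi},\qquad\rho=\frac{|h|}{V}.
\end{equation}
The zeros of $w$ are the critical points with $\Psi\neq0$, and at these points $\rho$ has its earlier meaning. We have $Dw=h-w^2$ and $\bar Dw=-V-|w|^2$. Together with (\ref{dbar}), this shows that in a chart, wherever $w$ and $h$ are bounded,
\begin{equation}\label{struct}
dw=\tfrac12e^f\,(h\,d\zeta-V\,d\bar\zeta)+O(|w|),\qquad
|\bar\partial w|+|\bar\partial h|\le C(1+|\nabla V|).
\end{equation}
In particular, the Jacobian of $w$ at a zero has the sign of $\rho-1$.

By the Hartman--Wintner theorem \cite{HW}, near any nodal point $\Psi={\rm Re}(a\zeta^q)+o(|\zeta|^q)$ with $a\ne0$ and $q\ge1$, and this expansion may be differentiated once. Thus there are finitely many crossings, and $|w|\to\infty$ at the nodal set. Let $n_0$ be the measure which gives each crossing the mass $q-1$.

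\subsection{A positive measure of known total mass}

Put $Q_0=\Psi^2$, $Q_1=Q_0+|D\Psi|^2$ and $Q_2=Q_1+|D^2\Psi|^2$. Away from the crossings define
\begin{equation}
E_m=\frac{Q_{m-1}|\nabla D^m\Psi|^2}{Q_m^2}\quad(m=1,2),\qquad
\omega=\sum_{m=1}^2\frac{{\rm Im}\,(\overline{D^m\Psi}\;\nabla D^m\Psi)}{Q_m}.
\end{equation}
Here $\omega$ is a real one-form. From the definitions,
\begin{equation}\label{energy}
|\nabla w|^2\le C(1+E_1)\ \hbox{ if } |w|\le2,\qquad
|\nabla h|^2\le C(1+E_2)\ \hbox{ if also $h$ is bounded.}
\end{equation}
The part $m=1$ of the next lemma is a form of Dong's inequality \cite{Dong}. We need it for the second derivatives as well.

\begin{lemma}\label{mass}
There are a constant $C_0$ and a positive measure $\Lambda$ on $M_k$ such that
\begin{enumerate}
\item[(a)] $\Lambda(M_k)=C_0\int(1+|\nabla V|^4)\,dS$;
\item[(b)] $\Lambda=d\omega+C_0(1+|\nabla V|^4)\,dS$ away from the crossings;
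\item[(c)] $\Lambda\ge c\,(1+|\nabla V|^4+E_1+E_2)\,dS+c\,n_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\tau>0$ and $m=1,2$, write $s=D^m\Psi$, $p=(Q_{m-1}+\tau)^{1/2}$ and $b={\rm Im}(\bar s\nabla s)$. Differentiation gives
\[
d\,\frac{b}{|s|^2+p^2}
=\frac{p^2(|\nabla s|^2-|\bar Ds|^2)\,dS-2p\,dp\wedge b}{(|s|^2+p^2)^2}+O(1)\,dS ,
\]
where the last term comes from the curvature. Only first derivatives of $s$ appear on the right, so the formula holds for $s\in W^{1,4}$ by approximation. By (\ref{dbar}), $|\bar Ds|\le C(1+|\nabla V|)p$ and $|\nabla p|\le C(|s|+p)$. Moreover,
\[
|2p\,dp\wedge b|\le\tfrac12p^2|\nabla s|^2+2|s|^2|\nabla p|^2 .
\]
Consequently
\begin{equation}\label{pos}
d\,\frac{b}{|s|^2+p^2}\ge\Big[\frac{p^2|\nabla s|^2}{2(|s|^2+p^2)^2}-C(1+|\nabla V|^2)\Big]dS .
\end{equation}
Let $\Lambda_\tau$ be the sum of the left sides for $m=1,2$, plus $C_0(1+|\nabla V|^4)dS$ with $C_0$ large. This measure is positive, and it has the mass (a) by Stokes' theorem. Let $\Lambda$ be a weak limit along a sequence $\tau\to0$. Then (a) and (b) hold, and Fatou's lemma gives the absolutely continuous part of (c).

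Take a small closed disc $B$ about a crossing, in which $|\Psi|\le|D\Psi|$. Let $s=D\Psi$ and $B_\tau=B\cap\{|s|^2<\tau\}$. The map $s$ has degree $q-1$, so for small $\tau$ its Jacobian has integral $(q-1)\pi\tau$ over $B_\tau$. On $B_\tau$ we have $p^2/(|s|^2+p^2)^2\ge1/(9\tau)$. Hence (\ref{pos}) gives $\Lambda_\tau(B)\ge c(q-1)-C|B_\tau|$. Let $\tau\to0$ and then shrink $B$. This gives the atoms in (c).
\end{proof}

\subsection{The count as an integral}

Fix $0<\epsilon\le\frac12$ and $\rho_0\ge2$. From now on, constants may depend on $\rho_0$. Let $\chi:[0,\infty)\to[0,1]$ be smooth and satisfy
\begin{equation}\label{chi}
\chi(\rho)=0\ \hbox{ for }|\rho-1|\le\epsilon,\qquad
\chi'(\rho)=0\ \hbox{ for }\rho\ge\rho_0,\qquad|\chi'|\le2/\epsilon .
\end{equation}
We wish to estimate the measure $n_\chi$ which gives the mass $\chi(\rho)$ to each zero of $w$. The zeros with $|\rho-1|\ge\epsilon$ are nondegenerate and form a compact set, so they are finite in number.

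Let $\delta=c_1\epsilon$, with a small constant $c_1$ to be chosen below. Fix a smooth function $\phi$ which equals $1$ on $[0,\frac12]$ and $0$ on $[1,\infty)$. Set
\begin{equation}
\theta=\frac1{2\pi}\,\phi\Big(\frac{|w|}\delta\Big)\,\frac{{\rm Im}(\bar w\nabla w)}{|w|^2},
\qquad\tilde\chi=\chi(\rho)\,{\rm sgn}(\rho-1).
\end{equation}
The form $\theta$ vanishes near the nodal set. Away from the zeros of $w$ it satisfies $d\theta=\gamma$, where by (\ref{energy})
\begin{equation}\label{gamma}
|\gamma|\le C\delta^{-2}(1+E_1)\,dS .
\end{equation}
The integral of $\theta$ around a small circle about a nondegenerate zero tends to ${\rm sgn}(\rho-1)$. Near degenerate zeros $\tilde\chi$ vanishes. Therefore, in the sense of distributions,
\begin{equation}\label{index}
n_\chi=d(\tilde\chi\theta)+\Sigma,\qquad\Sigma=-\tilde\chi\gamma-d\tilde\chi\wedge\theta .
\end{equation}
The product $d\tilde\chi\wedge\theta$ is integrable. Indeed $d\tilde\chi\in L^4$ on the support of $\theta$, and $\theta\in L^{4/3}$ near a nondegenerate zero. In particular $n_\chi(M_k)=\Sigma(M_k)$. Weighted index formulas appear also in \cite{Zel,GY}. Here the weight depends on the Hessian, which makes every term of $n_\chi$ nonnegative.

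The main estimate is the following.

\begin{proposition}\label{local}
For every $x\in M_k$,
\[
(|\Sigma|+n_0)\big(B(x,\tfrac12)\big)\le C\epsilon^{-3}\,\Lambda\big(B(x,3)\big).
\]
\end{proposition}

In view of (\ref{gamma}) and Lemma \ref{mass}(c), only the measure $\nu=|d\tilde\chi\wedge\theta|$ needs to be estimated.

\subsection{Annuli of small mass}

For an annulus $A=\{r\le|\zeta-a|<R\}$, with $0\le r<R$, write $2A=\{r/2\le|\zeta-a|<2R\}$. It is essential that the next lemma places no restriction on $R/r$.

\begin{lemma}\label{annulus}
Let $\eta=c_2\delta^2$, where $c_1$ and $c_2$ are sufficiently small. If $2A$ lies in a chart and $\Lambda(2A)\le\eta$, then $\nu(A)\le C/\epsilon$.
\end{lemma}

\begin{proof}
Take $a=0$. We may assume that $\nu(A)>0$. Then some point $x_0\in A$ satisfies
\[
|w(x_0)|\le\delta,\qquad|\rho(x_0)-1|\ge\epsilon,\qquad\rho(x_0)\le\rho_0 .
\]
Consider the map $F=(w,h,V)$ into $\mathbb C^3$, and the set $U=2A\cap\{|F-F(x_0)|<1\}$. By (\ref{struct}), (\ref{energy}) and Lemma \ref{mass}(c),
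\begin{equation}\label{small}
|2A|+\int_U\big(|\nabla F|^2+|\bar\partial F|^4\big)\le C\eta .
\end{equation}
For an open set $Z\subset U$, let $T_Z$ be the convolution of $1_Z\bar\partial F$ with $1/(\pi\zeta)$. Then $F-T_Z$ is holomorphic in $Z$. H\"older's inequality gives $\|T_Z\|_\infty\le C|Z|^{1/4}\|\bar\partial F\|_{L^4(Z)}$. The Calder\'on--Zygmund inequality \cite{AIM} bounds $\|\nabla T_Z\|_p$ by $C\|\bar\partial F\|_{L^p(Z)}$ for $p=2,4$. Hence
\begin{equation}\label{T}
\|T_Z\|_\infty+\|\nabla T_Z\|_2\le C\eta^{1/2},\qquad\|\nabla T_Z\|_4\le C\eta^{1/4}.
\end{equation}

{\it Step 1: $F$ is nearly constant.} We adapt the length--area and monotonicity argument familiar from the theory of holomorphic curves \cite{Gromov}. Let $u=\min(|F-F(x_0)|,1)$, extended by $1$ on the nodal set. This function is continuous, and $\int_{2A}|\nabla u|^2\le C\eta$. Averaging over radii, we find $r'\in[r/2,3r/4]$ and $R'\in[3R/2,2R)$ such that the oscillation of $u$ on each of the two circles is at most $C\eta^{1/2}\le\delta/10$. If $r=0$, there is only the outer circle. Let $A'\supset A$ be the closed annulus or disc which they bound. We claim that
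\begin{equation}\label{osc}
|F-F(x_0)|\le\delta\quad\hbox{on }A'.
\end{equation}

Suppose not. Then $u$ takes all values in $[0,\delta]$ on the connected set $A'$. So there is a point $x_1\in A'$ such that $u(x_1)\le\delta$, and $u(x_1)$ differs by more than $\delta/10$ from every value of $u$ on $\partial A'$. The set
\[
Z=A'\cap\{|F-F(x_1)|<\delta/10\}
\]
is then open, contained in $U$, and has its closure in the interior of $A'$. Put $H=F-T_Z$ and $t=|H-H(x_1)|^2/(\delta/20)^2$. By (\ref{T}), the set $\{t\le1\}$ is compact in $Z$ if $c_2$ is small.

The function equal to $\log t-t+1$ for $t<1$, and to $0$ elsewhere, is $C^1$ across $t=1$ and has compact support in $Z$. Its Laplacian therefore has integral zero. Since $\log t$ is subharmonic with a logarithmic pole at $x_1$, we get $\int_{t<1}\Delta t\ge4\pi$. This is Lelong's inequality,
\[
\int_Z|H'|^2\ge\pi(\delta/20)^2 .
\]
By (\ref{small}) and (\ref{T}), the left side is at most $C\eta=Cc_2\delta^2$. For small $c_2$ this is a contradiction, and (\ref{osc}) follows.

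{\it Step 2: a bound on $\nabla F$.} Let $T$ be $T_Z$ for the interior $Z$ of $A'$. The function $F-F(x_0)-T$ is holomorphic there and bounded by $2\delta$. Cauchy's formula on the two boundary circles gives
\begin{equation}\label{grad}
|\nabla F(\zeta)|\le C\delta\Big(\frac1R+\frac r{|\zeta|^2}\Big)+|\nabla T(\zeta)|,\qquad\zeta\in A .
\end{equation}

{\it Step 3: a lower bound on $|w|$.} By (\ref{small}), $R\le C\eta^{1/2}$. Thus (\ref{struct}) and (\ref{osc}) show that on $A'$ the differential $dw$ is within $C\delta$ of the constant real-linear map
\[
\tfrac12e^{f(x_0)}\big(h(x_0)\,d\zeta-V(x_0)\,d\bar\zeta\big).
\]
The smaller singular value of this map is $\frac12e^{f(x_0)}V(x_0)|\rho(x_0)-1|\ge\epsilon/5$. Any two points $\zeta,\zeta'\in A'$ are joined in $A'$ by a path of length at most $\frac\pi2|\zeta-\zeta'|$. So for small $c_1$ we have $|w(\zeta)-w(\zeta')|\ge c\epsilon|\zeta-\zeta'|$. Let $\zeta_0$ minimize $|w|$ on $A'$. Then
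\[
|w(\zeta)|\ge\tfrac12|w(\zeta)-w(\zeta_0)|\ge c\epsilon|\zeta-\zeta_0| .
\]

{\it Step 4: integration.} On $A$ we have $|\theta|\le C/|w|$ and $|d\tilde\chi|\le C|\nabla F|/\epsilon$. Hence
\[
\nu(A)\le\frac C{\epsilon^2}\int_A\frac{|\nabla F(\zeta)|}{|\zeta-\zeta_0|}\,d^2\zeta .
\]
Insert (\ref{grad}). By scaling, the integrals
\[
\int_{|\zeta|<R}\frac{d^2\zeta}{R\,|\zeta-\zeta_0|},\qquad
\int_{|\zeta|>r}\frac{r\,d^2\zeta}{|\zeta|^2|\zeta-\zeta_0|}
\]
are bounded uniformly in $r$, $R$ and $\zeta_0$. The term with $T$ contributes at most $C\|\nabla T\|_4|A|^{1/4}\le C\eta^{1/2}$. Altogether $\nu(A)\le C\delta/\epsilon^2\le C/\epsilon$.
\end{proof}

\subsection{Summation}

We use the planar case of a theorem of Grigor'yan, Netrusov and Yau \cite[Theorem 1.1]{GNY}, which develops a method of Korevaar \cite{Kor}:
\begin{quote}
For every finite non-atomic measure $\nu\ne0$ on $\mathbb R^2$ and every integer $N\ge1$, there are annuli $A_1,\dots,A_N$ such that the sets $2A_i$ are disjoint and $\nu(A_i)\ge c\,\nu(\mathbb R^2)/N$. The constant $c>0$ is absolute.
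\end{quote}

\begin{proof}[Proof of Proposition \ref{local}]
Let $B_s=\{|\zeta|<s\}$ in the chart centred at $x$, so that $B(x,\frac12)\subset B_1$ and $B_2\subset B(x,3)$. We may assume that $\nu(B_1)>0$. Apply the theorem to $\nu$ restricted to $B_1$, with $N=\lfloor\Lambda(B_2)/\eta\rfloor+1$. By disjointness, one of the annuli satisfies $\Lambda(2A\cap B_2)\le\eta$.

This annulus meets $B_1$. If its outer radius were at least $1/10$, then $2A\cap B_2$ would have area bounded below by an absolute constant. This is impossible for small $\eta$, because $\Lambda\ge c\,dS$. Hence $2A\subset B_2$, and Lemma \ref{annulus} applies. It gives
\[
\nu(B_1)\le CN/\epsilon\le C\epsilon^{-3}\Lambda(B_2),
\]
where we used $\Lambda(B_2)\ge c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
By (\ref{Kz}), a critical point with $\Psi\neq0$ and condition number at most $K$ has $|\rho-1|\ge1/K$. Take $\epsilon=1/(2K)$ and $\rho_0=2$, and choose $\chi=1$ for $|\rho-1|\ge2\epsilon$. The number to be estimated is at most
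\[
n_\chi(M_k)+n_0(M_k)=\Sigma(M_k)+n_0(M_k).
\]
Cover $M_k$ by balls of radius $\frac12$ such that the concentric balls of radius $3$ have bounded overlap. Proposition \ref{local}, Lemma \ref{mass}(a) and (\ref{area}) then give the bound $CK^3k^2|\Omega|$.
\end{proof}

\section{Avoidance range distributions}\label{sec:dist}

\subsection{The random wave}

We first recall the computation of \cite{MSG} in our variables. At a given point, $\Phi$, $\nabla\Phi$ and $D^2\Phi$ are independent. The gradient has density $1/\pi$ at zero, and $X=|D^2\Phi|^2$ is exponential with mean $1$. The Hessian determinant is $(\Phi^2-X)/4$. For $t\ge0$,
\[
\frac1{4\pi}\big\langle(X-\Phi^2)\,1_{X\ge t^2\Phi^2}\big\rangle
=\frac1{4\pi}\big\langle(1+(t^2-1)\Phi^2)\,e^{-t^2\Phi^2}\big\rangle=G(t).
\]
By the Kac--Rice formula \cite{AW}, the mean density of critical points, weighted with $\chi(\rho)$, is therefore
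\begin{equation}\label{cchi}
c_\chi=\int_0^\infty\chi(t)\,|G'(t)|\,dt .
\end{equation}
The function $G$ increases on $[0,1]$, decreases on $[1,\infty)$, and vanishes at $0$ and $\infty$. Almost surely $\Phi$ has no crossings, because $(\Phi,\nabla\Phi)$ has a bounded density in $\mathbb R^3$ \cite{AW}.

\subsection{Eigenfunctions with a random wave limit}

The bound of Proposition \ref{local} would still allow a small region to contain a positive fraction of the saddles. To exclude this, we use the fact that the total mass of $\Lambda$ is known exactly. The regions where $\Psi_j$ resembles $\Phi$ turn out to use up all of it.

\begin{proof}[Proof of Theorem \ref{th2}]
{\it Step 1: the local limit.} The convergence in (B) persists when $x$ is restricted to a set $S$ of positive area whose boundary has zero area (compare \cite{ABL,GR}). Indeed, any subsequential limit law is then bounded by a constant times the law of $\Phi$. It is also translation invariant. For, moving $x$ a distance $O(1/k_j)$ along a geodesic, with parallel transport of the frame, preserves the uniform measure on frames and changes $S$ by a set of area $o(1)$. The field $\Phi$ is ergodic, since its spectral measure has no atoms \cite{NS}. So the limit law is that of $\Phi$.

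Thus position and local pattern are asymptotically independent. This remains true on the double $M$, since the law of $\Phi$ is invariant under reflections and change of sign.

Now choose $x$ according to the normalized $g_0$-area of $M$, and denote expectation by $\mathbb E$. Write $|M|_0$ for the $g_0$-area of $M$ and $|\cdot|$ for $g$-areas. In normal coordinates of $M_{k_j}$ at $x$, the function $\Psi_j$ converges in law, jointly with $x$, to
\[
\Phi_*(y)=\Phi\big(\sqrt{V(x_*)}\,y\big),
\]
where $x_*$ has the law of $x$ and is independent of $\Phi$. By Skorokhod's theorem we may assume that the convergence is almost sure. Almost surely $x_*\notin\partial\Omega$. Elliptic estimates then give convergence of all derivatives on compact sets. The metric tends to the Euclidean one, and $V$ tends to the constant $V(x_*)$.

{\it Step 2: a nonnegative local quantity.} Fix a smooth $\chi$ with values in $[0,1]$ which vanishes near $1$ and is constant near infinity. It satisfies (\ref{chi}) for suitable $\epsilon$ and $\rho_0$. Choose smooth radial functions $\xi$ and $\Xi$ on $\mathbb R^2$, with values in $[0,1]$. Let $\xi\not\equiv0$ be supported in $|y|<\frac12$. Let $\Xi$ equal $1$ for $|y|\le3$ and be supported in $|y|<4$. Transfer both to the normal coordinates at $x$, and write $I_\xi$, $I_\Xi$ for their Euclidean integrals. By Proposition \ref{local}, with $C_1=C\epsilon^{-3}$,
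\begin{equation}
Y_j(x)=C_1\int\Xi\,d\Lambda-\int\xi\,d(\Sigma+n_0)\ \ge\ 0 .
\end{equation}
Let $N_j=n_\chi(M)+n_0(M)$. The measures $\Lambda$, $|\Sigma|$ and $n_0$ all have mass $O(k_j^2)$. So Fubini's theorem, Lemma \ref{mass}(a) and (\ref{index}) give
\begin{equation}\label{meanYj}
\mathbb EY_j=C_1C_0I_\Xi-I_\xi\,\frac{N_j}{k_j^2|M|_0}+o(1).
\end{equation}

{\it Step 3: its limit.} Since $\Phi_*$ has no crossings, $\Psi_j$ has none in the support of $\Xi$ for large $j$. By Lemma \ref{mass}(b) and (\ref{index}), for these $j$,
\[
Y_j=C_1C_0\int\Xi\,(1+|\nabla V|^4)\,dS-C_1\int d\Xi\wedge\omega
-\int\xi\,dn_\chi-\int d\xi\wedge\tilde\chi\theta .
\]
Each term converges almost surely to the same expression formed with $\Phi_*$. For the first two terms this is immediate. For the last two, note that $\Phi_*$ has finitely many critical points with $|\rho-1|\ge\epsilon$ in the support of $\xi$, and all are nondegenerate. Each is the limit of exactly one critical point $p_j$ of $\Psi_j$. Near it, $|\theta|\le C'/|y-p_j|$ with $C'$ independent of $j$, and this bound is uniformly integrable. Away from these points, $\tilde\chi\theta$ converges uniformly.

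Call the limit $Y$. Given $x_*$, the forms $\omega$ and $\tilde\chi\theta$ of $\Phi_*$ are stationary. Their coefficients are bounded by
\[
\frac{C}{|\nabla\Phi|}\sum_{m=0}^3|\nabla^m\Phi| .
\]
This has finite mean by H\"older's inequality, since $\langle|\nabla\Phi|^{-3/2}\rangle<\infty$. The mean forms are therefore constant, and their integrals against $d\Xi$ and $d\xi$ vanish. By (\ref{cchi}), and because $\mathbb EV(x_*)=|M|/|M|_0$,
\begin{equation}\label{meanY}
\mathbb EY=C_1C_0I_\Xi-I_\xi\,c_\chi\,\frac{|M|}{|M|_0}.
\end{equation}
Fatou's lemma gives $\mathbb EY\le\liminf\mathbb EY_j$. The first terms of (\ref{meanYj}) and (\ref{meanY}) cancel, and we obtain
\begin{equation}\label{upper}
\limsup_j\,k_j^{-2}\big(n_\chi(M)+n_0(M)\big)\le c_\chi|M| .
\end{equation}

{\it Step 4: the lower bound.} Let $S\subset M$ be open, and let $S'$ be an open set with closure in $S$. Apply Fatou's lemma to $1_{S'}(x)\int\xi\,dn_\chi$, and then let $S'$ exhaust $S$. This gives
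\[
\liminf_j k_j^{-2}n_\chi(S)\ge c_\chi|S| .
\]
Together with (\ref{upper}), this shows that $n_0(M)=o(k_j^2)$, and that $k_j^{-2}n_\chi$ converges weakly to $c_\chi$ times the area measure of $g$.

Finally, approximate from above and below, by such functions $\chi$, the indicator function of $[t,\infty)$ with $t>1$, or of $[0,t]$ with $t<1$. By (\ref{cchi}), the limiting density is $G(t)$ in both cases. Taking $t=16/z^2-1$ gives the statement about saddles.
\end{proof}

\subsection{The equilateral triangle}

We end with a family for which (B) can be verified, using Bourgain's de-randomization method \cite{Bou,BW,Ing}. Identify the plane with $\mathbb C$, and write $a\cdot x={\rm Re}(\bar ax)$. Let $\mathcal T$ be the equilateral triangle with vertices $0$ and $\pm\frac13+\frac i{\sqrt3}$. Put $\beta=(1+4i\sqrt3)/7$, so that $|\beta|=1$, and define
\begin{equation}\label{tri}
\Psi_n(x)=\frac1{\sqrt{12n}}\sum_{0<|l|\le n}{\rm sgn}(l)\sum_{u^6=1}e^{\,ik_n(u\beta^l)\cdot x},
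\qquad k_n=2\pi\,7^n .
\end{equation}

\begin{corollary}\label{cor}
The $\Psi_n$ are Dirichlet eigenfunctions of $\mathcal T$. For every $0<z<2\sqrt2$, their counting function $\tilde{\mathcal I}(z)$ is asymptotic, as $n\to\infty$, to the right side of (\ref{msg}) with $k=k_n$ and $\Omega=\mathcal T$.
\end{corollary}

\begin{proof}
In the ring $\mathcal O=\mathbb Z[e^{i\pi/3}]$, the number $7$ is the product of the non-associate primes $\varpi=2+i\sqrt3$ and $\bar\varpi$, and $\beta=\varpi/\bar\varpi$. Thus $7^nu\beta^l\in\mathcal O$ for $|l|\le n$. So $\Psi_n$ is a real eigenfunction on the torus $\mathbb C/\mathcal O^*$, where $\mathcal O^*=\frac{2i}{\sqrt3}\mathcal O$ is the dual lattice. It is odd under $x\mapsto\bar x$, invariant under rotation by $\pi/3$, and has the period $2i/\sqrt3$. It therefore vanishes on the three sides of $\mathcal T$. By Theorem \ref{th2} with $S=\mathcal T$, it suffices to prove (B) on the torus. As $\Phi$ is isotropic, we may use a fixed frame.

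Consider the average over $x$ of $\prod_{i=1}^p\Psi_n(x+y_i/k_n)$. It is $(12n)^{-p/2}$ times a sum of terms of modulus one, indexed by the solutions of
\[
\sum_{i=1}^pu_i\beta^{l_i}=0 .
\]
Split each solution into minimal vanishing subsums. In such a subsum, order the exponents as $l_1\le l_2\le\cdots$. We show by induction that every difference $l_i-l_1$ is bounded in terms of $p$. Suppose that $l_i-l_1$ is bounded and that the $i$-th term is not the last. Then $\sum_{m\le i}u_m\beta^{l_m-l_1}$ belongs to a fixed finite set of nonzero numbers, so its $\varpi$-adic valuation is bounded. The remaining terms cancel it and have valuation at least $l_{i+1}-l_1$. Hence $l_{i+1}-l_1$ is bounded too.

Each minimal subsum can therefore be chosen in $O(n)$ ways. A solution containing a minimal subsum of length at least three has at most $(p-1)/2$ subsums. Such solutions contribute $O(n^{-1/2})$. The other solutions consist of pairs with $l_i=l_{i'}$ and $u_i=-u_{i'}$, and those which can be paired in more than one way contribute $O(1/n)$. In the limit we obtain Wick's formula, with covariance
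\[
\lim_{n\to\infty}\frac1{12n}\sum_{l,u}e^{\,i(u\beta^l)\cdot(y-y')}=J_0(|y-y'|).
\]
The last equality is Weyl's equidistribution theorem, which applies because $\beta$ has valuation $1$ and so is not a root of unity. Thus the finite-dimensional distributions converge to those of $\Phi$. Every derivative in $y$ has bounded mean square, which gives tightness. This proves (B).
\end{proof}

To summarize, the number of avoided crossings with range at most $z<2\sqrt2$ obeys a bound of Courant's order for every eigenfunction. Its leading term is the random wave one whenever the local patterns are those of the random wave. The counting function (\ref{msg}) is thus a consequence of Berry's conjecture. It is not by itself a signature of chaos, since the integrable triangle also has eigenfunctions which follow it.

\end{document}
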